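\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\begin{document}

\title{Transition linewidth of EIT noise cross-correlations: a closed-form law and its limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two fields from one phase-diffusing laser that form electromagnetically induced transparency (EIT) switch from intensity correlation to anticorrelation over a very small range of two-photon detuning. We derive the lineshape of this transition in closed form for a long-lived ground state. The result holds to all orders in the laser half width $D$ and the Rabi frequency, with a controlled error. In a thin homogeneous medium of optical half width $\kappa$, the linewidth is below the lifetime limit $2\gamma_2$ at every power and levels off at $2\gamma_2\sqrt{D/(\kappa+D)}$. Optical saturation narrows it further. We also derive three limits on the narrowing. Additive noise sets a minimum width proportional to the fourth root of its variance. In a Doppler-broadened vacuum cell the width has a floor set by the natural linewidth, and it exceeds $2\gamma_2$ at high power. Optical depth broadens the transition by an explicit factor, even when the medium is transparent.
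\end{abstract}

\maketitle

\section{Introduction}

Resonant atoms convert the phase noise of a laser into intensity noise~\cite{Yabuzaki,Camparo}. In electromagnetically induced transparency (EIT)~\cite{EIT} this conversion can degrade clocks and mask quantum correlations, but it also carries spectroscopic information. When both EIT fields come from one laser, their fluctuations are correlated on two-photon resonance and anticorrelated slightly away from it~\cite{Sautenkov,Cruz,Xiao}.

Feng \emph{et al.}~\cite{Feng} showed, numerically and experimentally, that this transition can be narrower than the coherence-lifetime limit. Their computed width saturates with power and shrinks with the laser linewidth. They left the three-level noise equations without an explicit solution, and their measured widths exceeded the computed ones. Earlier, Xiao \emph{et al.}~\cite{Xiao} explained the resistance to power broadening by freezing the ground state and averaging over the laser frequency. Felinto \emph{et al.}~\cite{Felinto} gave a heuristic lineshape, and Florez \emph{et al.}~\cite{Florez} developed a series in the laser linewidth. Deliberately modulated lasers have also given sub-lifetime widths~\cite{FM,Qu}, and broadening by intensity noise and field gradients has been simulated~\cite{Zheng}. A recent review~\cite{Review} still describes the dependence on laser linewidth and power through the numerical model of Ref.~\cite{Feng}. Exact noise variances are known for two-level atoms~\cite{Haslwanter,Walser}.

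Here we derive the lineshape, Eq.~(\ref{line}), and the linewidth, Eq.~(\ref{width}), including optical saturation. They prove the sub-lifetime property for a thin homogeneous medium and give the power dependence explicitly. We then obtain the limits set by competing noise, Doppler broadening and optical depth, Eqs.~(\ref{noise}), (\ref{floor}) and (\ref{depth}). The Doppler result shows that saturation of the width with power does not carry over to a vacuum cell. Section~\ref{Theory} contains the derivations, and Sec.~\ref{Experiment} compares them with published measurements.

\section{\label{Theory}Theory}

The picture follows the one given for modulated light in Ref.~\cite{FM}. At line center the total absorption is quadratic in a frequency excursion, so the variance of the summed intensities is of order $D^2$. A two-photon detuning $\Delta$ makes the intensity difference linear in the excursion, with variance of order $D\Delta^2$. The correlation changes sign where the two variances are equal, at $\Delta\propto\sqrt D$.

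\subsection{Model}

Two fields of equal strength couple the ground states $|1\rangle,|2\rangle$ to the excited state $|3\rangle$. They share a phase $\phi(t)$ with $\langle\dot\phi(t)\dot\phi(t')\rangle=2D\delta(t-t')$. With $|b\rangle,|d\rangle=(|1\rangle\pm|2\rangle)/\sqrt2$, the Hamiltonian in the frame of the laser is
\begin{equation}
\mathbf H=\Big(\frac\Omega2|3\rangle\langle b|+\frac\Delta2|b\rangle\langle d|+{\rm H.c.}\Big)+(\delta+\dot\phi)|3\rangle\langle3| .
\end{equation}
The excited state decays at rate $\Gamma$ with equal branching, and the optical coherences decay at rate $\kappa\ge\Gamma/2$. The ground-state population difference and coherence decay at rates $\gamma_1$ and $\gamma_2$.

Put $P=i\rho_{3b}$, $Q=\rho_{3d}$, $S=-i\rho_{bd}$, $w=\rho_{dd}-\rho_{bb}$, $n=\rho_{33}$, $\lambda=\Omega/2$ and $K=\kappa+D$. Subscripts $r,i$ denote real and imaginary parts. In It\^o form the Bloch equations are
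\begin{align}
dP&=\big[\tfrac\lambda2(1-w-3n)-\tfrac\Delta2Q-(K+i\delta)P\big]dt-iP\,d\phi,\nonumber\\
dQ&=\big[\lambda S+\tfrac\Delta2P-(K+i\delta)Q\big]dt-iQ\,d\phi,\nonumber\\
\dot S&=-\lambda Q-\tfrac\Delta2w-\gamma_2S_r-i\gamma_1S_i,\label{bloch}\\
\dot w&=\Omega P_r+2\Delta S_r-\gamma_2w,\qquad \dot n=\Omega P_r-\Gamma n.\nonumber
\end{align}
We take $\delta=0$ until Sec.~\ref{Doppler}. In a thin medium the two absorbed powers are proportional to $P_r\mp Q_i$. Reversing $\phi$ conjugates $P$, $Q$ and $S$, so $P_r$ and $Q_i$ are uncorrelated. The normalized zero-lag cross-correlation $g\equiv g^{(2)}(0)$ is therefore
\begin{equation}\label{g}
g=\frac{V_+-V_-}{V_++V_-},\quad V_+={\rm Var}\,P_r,\quad V_-={\rm Var}\,Q_i .
\end{equation}

The drift does not mix the vectors $(P_r,Q_r,w/2,S_r,\sqrt3n/2)$ and $(P_i,Q_i,S_i)$. Their drift matrices are
\begin{align}
\mathbf A_r&=\begin{pmatrix}
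-K&-\Delta/2&-\lambda&0&-\sqrt3\lambda\\
\Delta/2&-K&0&\lambda&0\\
\lambda&0&-\gamma_2&\Delta&0\\
0&-\lambda&-\Delta&-\gamma_2&0\\
\sqrt3\lambda&0&0&0&-\Gamma\end{pmatrix},\nonumber\\
\mathbf A_i&=\begin{pmatrix}-K&-\Delta/2&0\\ \Delta/2&-K&\lambda\\0&-\lambda&-\gamma_1\end{pmatrix}.
\end{align}
Each is an antisymmetric matrix minus a diagonal matrix of decay rates $k_j$. Let $\mathbf G_{r,i}(t)$ be the upper left $2\times2$ block of $e^{\mathbf A_{r,i}t}$, and let $\mathbf p=(P,Q)^T$. The stationary solution obeys, exactly,
\begin{align}
\mathbf p_r(t)&=\bar{\mathbf p}+\int_{-\infty}^t\mathbf G_r(t-t')\,\mathbf p_i(t')\,d\phi(t'),\nonumber\\
\mathbf p_i(t)&=-\int_{-\infty}^t\mathbf G_i(t-t')\,\mathbf p_r(t')\,d\phi(t'),\label{int}
\end{align}
where the mean $\bar{\mathbf p}=(\bar P,\bar Q)^T$ is real.

Write $\|f\|^2=\int_0^\infty f^2dt$. By antisymmetry, a free solution $\mathbf u(t)$ with $|\mathbf u(0)|=1$ satisfies
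\begin{equation}\label{energy}
\textstyle\sum_jk_j\|u_j\|^2=1/2 .
\end{equation}
Hence Eq.~(\ref{int}) is a contraction in mean square, with factor at most $D/K<1$, and its stationary solution is unique.

\subsection{Lineshape}

Define $x=\Delta/\gamma_2$, $\eta=(\gamma_1+\gamma_2)/\Gamma$, the pumping rate $R=\Omega^2/4K$, and
\begin{gather}
r=\frac{R\Delta}{\gamma_2(\gamma_2+R)+\Delta^2},\qquad
\epsilon=\frac DK,\qquad\epsilon_s=\frac D{K_s},\nonumber\\
K_s=K+\frac{3\Gamma}4\,\frac{\Omega^2}{\Omega^2+\Gamma(K+\Gamma)},\quad
\epsilon_*=\epsilon_s\frac{1-\epsilon^2}{1-\epsilon\epsilon_s}.
\end{gather}
Then $2\epsilon/5\le\epsilon_s\le\epsilon$ and $\epsilon_*\le\epsilon<1$. We show that, as $\eta\to0$,
\begin{equation}\label{error}
\sqrt{\epsilon_*V_-/V_+}=|r|+O(|x|\sqrt\eta).
\end{equation}
The error is uniform in $\Omega$ and in any bounded range of $x$ and $D/\kappa$, including $D\to0$. The lineshape for a long-lived ground state is thus
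\begin{equation}\label{line}
\boxed{\,g=\frac{\epsilon_*-r^2}{\epsilon_*+r^2}\,}
\end{equation}
The heuristic formula of Ref.~\cite{Felinto} corresponds to setting $\epsilon_*=1$, which misses the narrowing. The proof has four steps.

\emph{(i) Mean values.} Eliminating $\bar w/2-i\bar S$ from the averaged equations gives
\begin{equation}
\Big(K-\frac{i\Delta}2+\frac{\lambda^2}{\gamma_2-i\Delta}\Big)(\bar P+i\bar Q)=\frac\lambda2(1-3\bar n).
\end{equation}
The right side is real. It cannot vanish, since that would force $\bar n=\Omega\bar P/\Gamma=0$. So $\bar P>0$, and $-\bar Q/\bar P$ is the ratio of the imaginary to the real part of the bracket. This gives
\begin{equation}\label{mean}
|\bar Q/\bar P+r|\le|\Delta|/2K
\end{equation}
at any degree of saturation. Note also that $|r|\le|x|$.

\emph{(ii) Kernels at $\Delta=0$.} Here $\mathbf G_{r,i}$ are diagonal. Their Laplace transforms are
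\begin{gather}
G_i^{PP}=\frac1{s+K},\qquad G_r^{PP}=\frac{(s+\Gamma)(s+\gamma_2)}{\Pi(s)},\nonumber\\
G_{i,r}^{QQ}=\frac{s+\gamma_{1,2}}{(s+K)(s+\gamma_{1,2})+\lambda^2},
\end{gather}
where
\begin{align*}
\Pi&=(s+K)(s+\Gamma)(s+\gamma_2)+\lambda^2(4s+\Gamma+3\gamma_2)\\
&\equiv s^3+a_2s^2+a_1s+a_0 .
\end{align*}
We use the standard Parseval integrals~\cite{Newton}
\begin{align*}
\Big\|\frac{b_1s+b_0}{s^2+c_1s+c_0}\Big\|^2&=\frac{b_1^2+b_0^2/c_0}{2c_1},\\
\Big\|\frac{b_2s^2+b_1s+b_0}{\Pi}\Big\|^2&=\frac{b_2^2a_1+b_1^2-2b_0b_2+b_0^2a_2/a_0}{2Y},
\end{align*}
in which
\begin{align*}
Y=a_1a_2-a_0={}&(K+\Gamma)(K+\gamma_2)(\Gamma+\gamma_2)\\&+\lambda^2(4K+3\Gamma+\gamma_2).
\end{align*}
They give $2\|G_i^{PP}\|^2=1/K$ and $1/(K+\gamma_{1,2})\le2\|G_{i,r}^{QQ}\|^2\le1/K$. Since $a_0\ge K\Gamma\gamma_2$, they also give
\begin{equation}
2\|G_r^{PP}\|^2=\frac{a_1+\Gamma^2+\gamma_2^2+\Gamma^2\gamma_2^2a_2/a_0}{Y}=\frac{1+O(\eta)}{K_s},
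\end{equation}
uniformly in $\Omega$.

We also need the ground-state response to a unit impulse. An impulse in $Q_r$ excites only $S_r$ among the ground-state variables, with transform $-\lambda/[(s+K)(s+\gamma_2)+\lambda^2]$. Its squared norm is at most $1/2K$. An impulse in $P_r$ excites $w/2$, with transform $\lambda(s+\Gamma)/\Pi$ and squared norm $\lambda^2(1+\Gamma^2a_2/a_0)/2Y$. This is at most $5/8K$, because $Y\ge4K\lambda^2$, $Y\ge K\Gamma a_2$ and $a_0\ge\lambda^2\Gamma$.

\emph{(iii) Kernels at $\Delta\ne0$.} Let $\mathbf u$ be one of the impulse responses at $\Delta=0$, and let $\mathbf u+\mathbf y$ be the response at $\Delta$. Then $\dot{\mathbf y}=\mathbf A\mathbf y+\mathbf f$, with $\mathbf f=[\mathbf A(\Delta)-\mathbf A(0)]\mathbf u$ and $\mathbf y(0)=\mathbf y(\infty)=0$. Multiply by $\mathbf y^T$, integrate, and apply the Cauchy--Schwarz inequality. With Eq.~(\ref{energy}) and step (ii) this gives
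\begin{equation}
\sum_jk_j\|y_j\|^2\le\sum_j\frac{\|f_j\|^2}{k_j}\le\frac{\Delta^2}{8K^2}+\frac{5\Delta^2}{8K\gamma_2}.
\end{equation}
Each entry of $\mathbf G_{r,i}$ therefore changes in norm by $O(\theta/\sqrt K)$, where $\theta=|\Delta|/\sqrt{K\gamma_2}\le|x|\sqrt{2\eta}$.

\emph{(iv) Variances.} Write $[X]=\langle X^2\rangle^{1/2}$. By the It\^o isometry, $\int G(t-t')X(t')d\phi$ has rms value $\sqrt{2D}\,\|G\|\,[X]$. The triangle inequality applied to Eq.~(\ref{int}) gives
\begin{align}
[P_i]&\approx\sqrt\epsilon\,[P_r],&[P_r-\bar P]&\approx\sqrt{\epsilon_s}\,[P_i],\nonumber\\
[Q_i]&\approx\sqrt\epsilon\,[Q_r],&[Q_r-\bar Q]&\approx\sqrt\epsilon\,[Q_i].
\end{align}
Each relation holds up to a factor $1+O(\eta+\theta)$ and an added term that is $O(\theta)$ times its right side with $P$ and $Q$ interchanged.

Combine these with $[P_r]^2=\bar P^2+[P_r-\bar P]^2$ and the same identity for $Q_r$. The result is a pair of fixed-point equations for $[P_r]$ and $[Q_r]$. Their Lipschitz constant is at most $\epsilon+O(\eta+\theta)$, which stays away from 1, so the errors grow by only a bounded factor. Solving, and using Eq.~(\ref{mean}),
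\begin{align}
\sqrt{V_+}&=\bar P\sqrt{\frac{\epsilon\epsilon_s}{1-\epsilon\epsilon_s}}\,\big(1+O(\sqrt\eta)\big),\nonumber\\
\sqrt{V_-}&=\bar P\sqrt{\frac{\epsilon}{1-\epsilon^2}}\,\big(|r|+O(|x|\sqrt\eta)\big).\label{var}
\end{align}
Their ratio is Eq.~(\ref{error}).

\subsection{Linewidth}

As in Ref.~\cite{Feng}, the linewidth $W$ is the full width of the central peak at half its amplitude. The minimum of Eq.~(\ref{line}) lies at $\Delta_m=\sqrt{\gamma_2(\gamma_2+R)}$, where $r$ has its maximum $r_m=R/2\Delta_m$. Half the amplitude is reached when $r_m^2/r^2=2+r_m^2/\epsilon_*$. Since $2r_m/r=\Delta/\Delta_m+\Delta_m/\Delta$, this is a quadratic equation for $\Delta$. With $v=\gamma_2/(\gamma_2+R)$, its smaller root gives
\begin{equation}\label{width}
\boxed{\,\frac{2\gamma_2}W=\sqrt{v+\frac{(1-v)^2}{4\epsilon_*}}+\sqrt{2v+\frac{(1-v)^2}{4\epsilon_*}}\,}
\end{equation}
Because $\epsilon_*<1$, each square root exceeds $(1+v)/2$. Hence $W<2\gamma_2/(1+v)$, which is below the lifetime limit for every power and laser linewidth.

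For $R\ll\Gamma$ we have $\epsilon_*=\epsilon$. The width then starts at $2(\sqrt2-1)\gamma_2$, where the contrast vanishes, and approaches
\begin{equation}\label{plateau}
W=2\gamma_2\sqrt{\frac D{\kappa+D}}\qquad(\gamma_2\ll R\ll\Gamma).
\end{equation}

The route between these values follows from the right side of Eq.~(\ref{width}) as a function of $v$. It is convex for $\epsilon\le1/2$ and increasing for $\epsilon\ge1/2$. Its slope is positive at $v=1$ and equals $(3\epsilon-1)/\sqrt\epsilon$ at $v=0$. So $W$ rises monotonically with power if $D\ge\kappa/2$, and otherwise passes through a single maximum. For a narrow laser the maximum lies at very low power, and one sees mainly a decrease. These are the three trends found numerically in Ref.~\cite{Feng}.

Equation~(\ref{plateau}) is not the last plateau. For $\Omega\gg K+\Gamma$ we have $K_s\to K+3\Gamma/4$, because the excited population adds damping to the fluctuations of the total absorption. For $D\ll\kappa=\Gamma/2$ the width drops by a further factor $\sqrt{2/5}$.

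Anticorrelation occurs if and only if $R^2>4\epsilon_*\gamma_2(\gamma_2+R)$. The inner and outer zeros of $g$ then satisfy
\begin{equation}
\Delta_{\rm in}\Delta_{\rm out}=\gamma_2(\gamma_2+R),\qquad \Delta_{\rm in}+\Delta_{\rm out}=R/\sqrt{\epsilon_*}.
\end{equation}
Thus the central peak and the broad wing together determine $\gamma_2$ once the EIT half width $\gamma_2+R$ is known.

\subsection{Competing noise}

Suppose noise independent of the atomic signals adds variances $N_+$ and $N_-$ to the sum and difference channels, with no correlation between them. This covers equal detector noises and additive common intensity noise.

On the plateau of Eq.~(\ref{plateau}), $r=x$ and $\bar P=\gamma_2/\Omega$, independently of $D$. Also
\begin{equation}
1+g=\frac{2(V_++N_+)}{V_++N_++N_-+V_-},
\end{equation}
which is Lorentzian in $x$. Let $\nu=(N_++N_-)/\bar P^2$ be the added variance relative to the squared mean absorbed power. For $\nu<1/2$, Eq.~(\ref{var}) gives
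\begin{equation}\label{noise}
W=2\gamma_2\sqrt{(1-\nu)\epsilon+\frac\nu\epsilon}\ \ge\ 2\gamma_2\,[4\nu(1-\nu)]^{1/4}.
\end{equation}
Equality holds at $\epsilon^2=\nu/(1-\nu)$. There is therefore an optimal laser linewidth, and halving the best width requires about sixteen times less noise variance.

\subsection{\label{Doppler}Doppler broadening}

Let $\delta$ have a Gaussian distribution $f$ with zero mean and rms width $\sigma$. Each atom keeps its velocity during its transit, and $\gamma_1=\gamma_2=\gamma$. We take $\eta\to0$ at fixed $D$, $x$ and $R/\gamma$, which excludes optical saturation.

In this limit the ground state stops fluctuating, as was assumed in Ref.~\cite{Xiao}. To see this, solve the first two of Eqs.~(\ref{bloch}) for $P\,dt$ and $Q\,dt$, and insert the result into the equations for $w$ and $S$. Both $|P|$ and $|Q|$ are $O(\Omega/\kappa)$ on every trajectory. The terms $dP$ and $dQ$ therefore shift $w$ and $S$ by $O(R/\kappa)$, and the terms in $d\phi$ add white noise of strength $O(R^2/\kappa)$. What remains, to relative order $\eta$, is
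\begin{align}
\dot w&=({\rm Re}\,\Lambda)(1-w)+2\Delta S_r-\gamma w,\nonumber\\
\dot S&=-(\gamma+\Lambda)S-\Delta w/2,\label{rate}
\end{align}
with $\Lambda=R/(1+i\xi)$ and $\xi=\delta/K$. These equations damp at a rate of at least $\gamma$, so the variances of $w$ and $S$ are $O(R^2/\kappa\gamma)\to0$.

Put $q^2=1+R/\gamma$ and $p^2=(q^4+x^2)/(1+x^2)$. The steady state is
\begin{equation}\label{hole}
\begin{pmatrix}w\\S\end{pmatrix}=\frac{(q^2-1)/(1+x^2)}{(q^2+\xi^2)(p^2+\xi^2)}
\begin{pmatrix}q^4+\xi^2\\-\frac x2(q^2-i\xi)(1+i\xi)\end{pmatrix}.
\end{equation}

All velocity classes see the same $\phi$, so their signals must be added before the variance is taken. Let $\Phi_\tau=\phi(t)-\phi(t-\tau)$. Integrating the equations for $P$ and $Q$ shows that the sum and difference signals are proportional to $\int_0^\infty h_+e^{-\kappa\tau}\cos\Phi_\tau\,d\tau$ and $\int_0^\infty h_-e^{-\kappa\tau}\sin\Phi_\tau\,d\tau$. The kernels
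\begin{equation}
h_+=\int f\,\frac{1-w}2\,e^{-i\delta\tau}d\delta,\qquad h_-=\int fS\,e^{-i\delta\tau}d\delta
\end{equation}
are real, so Eq.~(\ref{g}) still applies.

With $m=\min(\tau,\tau')$, the covariance of the cosines is $e^{-D(\tau+\tau')}(\cosh2Dm-1)$, and that of the sines is $e^{-D(\tau+\tau')}\sinh2Dm$. Define $H_\pm(u)=\int_u^\infty h_\pm e^{-K\tau}d\tau$. Up to a common factor,
\begin{align}
V_+&=\int_0^\infty H_+^2\sinh(2Du)\,du,\nonumber\\
V_-&=\int_0^\infty H_-^2\cosh(2Du)\,du.\label{quad}
\end{align}
This holds for every $D$ and $\sigma$. At $\sigma=0$ it reproduces Eq.~(\ref{line}) with $\epsilon_*=\epsilon$.

Now let $\sigma\to\infty$, after dividing $h_\pm$ by $f(0)$. The unpumped term in $h_+$ gives a bounded contribution to $H_+$ that is confined to $u\lesssim1/\sigma$, and it drops out. Only the hole pumped into the velocity distribution converts phase noise. The remaining integrals follow from the poles of Eq.~(\ref{hole}) at $i\xi=q$ and $i\xi=p$. Again up to a common factor,
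\begin{gather}
H_+=qE_q-\frac{q^2+p}{1+p}E_p,\qquad H_-=x(E_q-E_p),\nonumber\\
E_y=(q^2/y-1)\,e^{-(1+y)Ku}.\label{kern}
\end{gather}
Equations~(\ref{quad}) and (\ref{kern}) give the full lineshape through elementary integrals.

They also give a simple bound. For $0<|x|<q$ we have $q<p<q^2$. Then $E_q>E_p>0$ and $(q^2+p)/(1+p)<q$, so $H_+\ge q(E_q-E_p)$. Moreover, $(1-E_p/E_q)^2$ and $\tanh2Du$ both increase with $u$. Chebyshev's integral inequality with weight $E_q^2\cosh2Du$ gives
\begin{equation}\label{cheb}
\frac{V_+}{V_-}\ge\frac{q^2}{x^2}\,\frac{\int E_q^2\sinh(2Du)\,du}{\int E_q^2\cosh(2Du)\,du}=\frac{\epsilon q^2}{(1+q)x^2}.
\end{equation}
So $g>0$ whenever $x^2<\epsilon q^2/(1+q)$. The distance $W_0$ between the two innermost zeros of $g$ therefore obeys
\begin{equation}\label{floor}
\boxed{\,W_0\ge2\gamma\sqrt{\frac{D}{\kappa+D}}\,\frac q{\sqrt{1+q}}\ge\gamma\sqrt{\frac{2D}{\kappa+D}}\,}
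\end{equation}
Here $\kappa$ is the homogeneous half width. The Doppler width has dropped out.

Equation~(\ref{cheb}) becomes an equality near the transition in three limits. As $\epsilon\to0$, the relevant $x$ tends to zero, $p\to q^2$ and $E_p/E_q\to0$. As $q\to\infty$, the relevant $x$ is $O(\sqrt q)$ and $E_p/E_q\le(\sqrt{1+x^2}-1)/(q-1)\to0$. As $q\to1$, both $H_+$ and $H_-/x$ tend to the same multiple of $e^{-2Ku}$. In each case the central peak is Lorentzian, $W=W_0$, and the first bound in Eq.~(\ref{floor}) is attained.

In the Doppler limit the width thus has no plateau. It grows as $2\gamma\sqrt\epsilon\,(R/\gamma)^{1/4}$ at high power, and $W_0$ exceeds the lifetime limit once $\epsilon q^2>1+q$. The cause is velocity-selective pumping, which also governs the mean EIT linewidth~\cite{Javan}.

The plateau returns if all velocity classes share one ground state. Then $\Lambda$ in Eq.~(\ref{rate}) is replaced by its velocity average, and both $h_\pm$ are proportional to $e^{-\sigma^2\tau^2/2}$. For $\sigma\gg K$, both $H_\pm$ are proportional to ${\rm erfc}(\sigma u/\sqrt2)$, and Eq.~(\ref{quad}) gives Eq.~(\ref{line}) with $\epsilon_*\simeq0.78D/\sigma$.

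\subsection{Optical depth}

We return to a homogeneous line and keep the frozen ground state. We then work to leading order in $\epsilon$, with $x=O(\sqrt\epsilon)$. Let $\zeta\in[0,\alpha]$ be the resonant optical depth of the unpumped medium, and write the two fields as $(\Omega_\parallel\pm i\Omega_\perp)/\sqrt2$. A Fourier component propagates according to
\begin{equation}
\partial_\zeta\begin{pmatrix}\Omega_\parallel\\ \Omega_\perp\end{pmatrix}=-L\begin{pmatrix}\rho_{bb}&S\\S&\rho_{dd}\end{pmatrix}\begin{pmatrix}\Omega_\parallel\\ \Omega_\perp\end{pmatrix},\quad L=\frac\kappa{\kappa-i\omega}.
\end{equation}

The carrier, for which $L=1$, rotates in the $(\parallel,\perp)$ plane at the rate $-S$. We use axes that rotate with it. This changes neither the intensities nor the atomic equations. To first order in $x$,
\begin{align}
\partial_\zeta\Omega_\parallel&=-L\rho_{bb}\Omega_\parallel,\nonumber\\
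\partial_\zeta\Omega_\perp&=-L\rho_{dd}\Omega_\perp+(1-L)S\,\Omega_\parallel.
\end{align}
To leading order the carrier fixes the ground state. With $\mu(\zeta)=R(\zeta)/\gamma$, Eq.~(\ref{rate}) gives $w=\mu/(1+\mu)$ and $S=-xw/[2(1+\mu)]$. Absorption of the carrier gives $d\mu/d\zeta=-w$.

The input and output values of $\mu$ therefore satisfy $\mu_0-\mu_1+2\ell=\alpha$, where $2\ell=\ln(\mu_0/\mu_1)$. Using $\mu$ as the integration variable, we obtain the transfer functions
\begin{align}
T_\parallel&=e^{-\ell L},\nonumber\\
T_\perp&=-\frac x2(1-L)e^{-\ell L}\int_{\mu_1}^{\mu_0}\frac{e^{-L(\mu-\mu_1)}}{1+\mu}\,d\mu .
\end{align}

The intensity difference $-2\,{\rm Im}(\Omega_\parallel^*\Omega_\perp)$ is linear in the phase noise, whose spectrum is $2D/\omega^2$. In the sum, $|\Omega_\perp|^2=O(\epsilon^2)$ is negligible. The fluctuating part of $|\Omega_\parallel|^2$ is
\begin{equation*}
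\Big(\int T_\parallel(\tau)\Phi_\tau\,d\tau\Big)^2-e^{-\ell}\int T_\parallel(\tau)\Phi_\tau^2\,d\tau ,
\end{equation*}
where $T_\parallel(\tau)$ is the impulse response. Up to a constant, this is a double Wiener integral. With $H(u)=\int_u^\infty T_\parallel(\tau)\,d\tau$ for $u>0$, the two variances are
\begin{align}
V_-&=8De^{-2\ell}\int\frac{d\omega}{2\pi}\frac{|T_\perp|^2}{\omega^2},\label{thick}\\
V_+&=8D^2\!\iint\!\big\{H(u)H(u')-e^{-\ell}H(\max(u,u'))\big\}^2du\,du'.\nonumber
\end{align}
At any depth the central peak is therefore Lorentzian, with $W=2\gamma|x|\sqrt{V_+/V_-}\propto\sqrt D$.

The integrals close for strong pumping, $\mu_0\gg1+\alpha$. Then $\ell\simeq\alpha/2\mu_0$ and $H\simeq-\ell e^{-\kappa u}$, so
\begin{equation*}
V_+=\frac{\epsilon^2\alpha^2}{\mu_0^2},\qquad V_-=\frac{2\epsilon x^2}{\mu_0^2}\int\frac{d\omega}{2\pi\kappa}\,|1-e^{-\alpha L}|^2 .
\end{equation*}
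The integrand equals $2\,{\rm Re}(1-e^{-\alpha L})-(1-e^{-2\alpha{\rm Re}L})$. The first part integrates to $\alpha$, since $L^k$ integrates to zero for $k\ge2$.

For the second part, differentiate in $\alpha$ and substitute $\omega=\kappa\tan(\vartheta/2)$. The derivative is $e^{-\alpha}\mathcal I_0(\alpha)$, where $\mathcal I_k$ denotes a modified Bessel function. The integral is thus the Ladenburg--Reiche function $\alpha e^{-\alpha}(\mathcal I_0+\mathcal I_1)$~\cite{Ladenburg}. We obtain
\begin{equation}\label{depth}
\boxed{\,W=2\gamma\sqrt{\frac D\kappa}\,\sqrt{\frac{\alpha/2}{1-e^{-\alpha}[\mathcal I_0(\alpha)+\mathcal I_1(\alpha)]}}\,}
\end{equation}

The last factor increases with $\alpha$. Indeed, its inverse square is the average over $0<y<\alpha$ of the decreasing function
\begin{equation*}
\frac{2e^{-y}\mathcal I_1(y)}y=\frac2\pi\int_0^\pi e^{-y(1-\cos\vartheta)}\sin^2\vartheta\,d\vartheta .
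\end{equation*}
The factor is $1+\alpha/4$ for small $\alpha$ and tends to $\sqrt{\alpha/2}$ for large $\alpha$. This broadening occurs although the carrier is fully transmitted. The difference signal is carried by sidebands in the orthogonal mode, and atoms in the dark state absorb them.

\section{\label{Experiment}Comparison with experiment}

We report no new measurements or simulations. Reference~\cite{Feng} used a Rb vacuum cell and a laser about 1~MHz wide. The narrowest measured linewidth was about one third of the transit width.

That work represented Doppler broadening by $\Gamma/2\pi=500$~MHz. For $D/2\pi$ between 0.5 and 1~MHz, Eq.~(\ref{plateau}) then gives $W/2\gamma$ between 0.045 and 0.063. With the natural half width $\kappa/2\pi=2.8$~MHz, the floor in Eq.~(\ref{floor}) lies between 0.28 and 0.36. Velocity-selective pumping thus produces a floor of the observed size without any technical noise. It also predicts broadening at high power, which was observed and attributed to laser intensity noise. This comparison is not a fit: the real transition has more levels, and the laser linewidth was only roughly specified.

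Reference~\cite{Feng} also reports that a numerical velocity average agreed with its effective-linewidth model to within 10\%. We find such agreement when the velocity classes share a ground state, but not for free flight. The published description does not say how covariances between classes were treated, and that calculation may include optical saturation. We therefore cannot locate the difference.

The second laser in that work, about 80~MHz wide, is too broad for the Doppler limit to apply. It gave a narrower line than the first, which the authors ascribed to its lower optical depth. Equation~(\ref{depth}) has the required sign, but we have not treated a medium that is both thick and Doppler broadened.

\section{Conclusion}

We have obtained the lineshape and linewidth of the correlation-to-anticorrelation transition in closed form, at any Rabi frequency and laser linewidth. In a thin homogeneous medium with a long-lived ground state, the width is always below the lifetime limit and falls as $\sqrt D$ for a narrow laser. Additive noise, velocity-selective pumping and optical depth each limit the narrowing by an explicit law. These results assume a symmetric three-level atom, white frequency noise, zero mean one-photon detuning and broadband detection. The most direct test would be the fourth-root power broadening in a thin vacuum cell, which should disappear when the velocity classes share one ground state.

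\end{document}
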